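\documentclass[reqno,11pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{thm}{Theorem}
\numberwithin{equation}{section}

\title[Resolvent bounds for open waveguides and three-body systems]{Exponential
resolvent bounds for open waveguide networks, stratified media and three-body systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Helmholtz equation in media which are inhomogeneous along finitely
many guides extending to infinity. These include junctions of open waveguides at
arbitrary angles, locally perturbed stratified media, and the quantum three-body
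problem with finite range forces at positive energy. For piecewise Lipschitz
coefficients, and with no assumption on trapping, we prove that the cutoff resolvent
grows at most exponentially in the frequency, and we deduce logarithmic decay of the
local energy of waves.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the high frequency behavior of the Helmholtz equation in
media which remain inhomogeneous at infinity, along finitely many straight guides.
Such media model optical fibers and their junctions, as well as layered oceans. The
same geometry occurs in the quantum three-body problem.

For compactly supported perturbations of free space, Burq \cite{bu1} showed that,
however strongly rays are trapped, the cutoff resolvent grows at most exponentially in
the frequency and local energy decays at least logarithmically in time. We prove both
statements in the presence of guides. There is no condition on the angles between the
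guides or on the trapping in the junction and in the cross-sections, and the
coefficients may jump across interfaces with edges and corners.

\subsection*{Open waveguides and stratified media}

At a fixed frequency these problems have a long history. For stratified media we refer
to the books of Wilcox \cite{wi} and Weder \cite{we}. Bonnet-Ben Dhia, Goursaud and
Hazard \cite{bgh} analyzed the straight junction of two guides. Al Humaikani,
Bonnet-Ben Dhia, Fliss and Hazard \cite{abfh} excluded trapped modes for planar
junctions whose angles are at least $\pi/2$. Radiation conditions and uniqueness for
general networks are treated by Epstein and Mazzeo \cite{em} and by Epstein, Mazzeo,
Quinn and Vasy \cite{emqv}. Our subject is instead the dependence of the estimates on
the frequency. For unbounded inhomogeneities such estimates are known under sign or
smallness conditions which rule out trapping, as in the work of Perthame and Vega
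\cite{pv}.

\subsection*{Three-body scattering}

The limiting absorption principle for three and more particles is due to Mourre
\cite{mo} and to Perry, Sigal and Simon \cite{pss}, and Froese and Herbst \cite{fh}
proved the absence of positive eigenvalues. In the semiclassical limit, G\'erard
\cite{ge} and Wang \cite{wa} obtained resolvent bounds of size $1/h$ under nontrapping
hypotheses.

\subsection*{Resolvent estimates with trapping}

Burq's bound was extended to long range perturbations and to manifolds by Burq
\cite{bu2}, Cardoso and Vodev \cite{cv}, and Rodnianski and Tao \cite{rt}. Bellassoued
\cite{be} treated a smooth interface. Less regular coefficients were considered by
Datchev \cite{da}, Datchev and de Hoop \cite{ddh}, and Shapiro \cite{sh}. In the
Euclidean case these results require the medium to become homogeneous at infinity. A
guide does not. Moreover its cross-section typically traps rays, so that the trapped
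set is unbounded. To our knowledge no bound of Burq's size was previously known, with
arbitrary trapping, in any of the three settings above.

\subsection*{Complex scaling and Carleman weights}

Simon \cite{si1} and Balslev \cite{ba} excluded positive eigenvalues of dilation
analytic operators by continuing an eigenfunction to a half-plane and applying
Carlson's theorem. We give a quantitative version of this argument for quasimodes,
which we produce by a differential inequality of the kind introduced in \cite{mo}. Our
coefficients are not dilation analytic. We therefore apply exterior complex scaling
\cite{ac,si2} only along the guides, in an integral equation which we solve one guide
at a time, as Faddeev \cite{fa} did. The remaining ingredient is propagation of
smallness in the manner of Lebeau and Robbiano \cite{lr}. To cross the interfaces we
adapt a device from \cite[\S3]{ddh}, where the Carleman weight is built from a measure
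dominating the radial derivative of the coefficient.

\subsection*{Main result}

For real $\rho\in L^\infty(\R^n)$ and $k,\eps>0$ put
\[
P=-\Delta-k^2\rho-i\eps,\qquad R=R(k,\eps)=P^{-1}\colon L^2(\R^n)\to L^2(\R^n).
\]
Let $E_1,\dots,E_J\subset\R^n$, where each $E_j$ is either a half-line starting at $0$
or a linear subspace of dimension between $1$ and $n-1$. Suppose that
$E_j\cap E_l=\{0\}$ for $j\ne l$. Let $\pi_j$ be the orthogonal projection onto the
span $\hat E_j$ of $E_j$. We call $\rho$ a \emph{network} if
\begin{equation}\label{e:net}
\rho(x)=1+q_0(x)+\sum_{j=1}^J 1_{E_j}(\pi_jx)\,q_j(x-\pi_jx),
\end{equation}
where $q_0\in L^\infty(\R^n)$ and $q_j\in L^\infty(E_j^\perp)$ are real and compactly
supported. We call $\rho$ a \emph{stratified medium} if $n\ge2$ and
\begin{equation}\label{e:strat}
\rho(x)=q_0(x)+q_1(x_n),
\end{equation}
where $q_0$ is as before, and $q_1\in L^\infty(\R)$ is real and equal to positive
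constants $\rho_\pm$ near $\pm\infty$.

A function is \emph{piecewise Lipschitz} if near every point there are smooth
functions $\psi_1,\dots,\psi_p$, $p\ge0$, with nonvanishing gradients, such that it is
Lipschitz on each of the sets $\{\pm\psi_1>0,\dots,\pm\psi_p>0\}$. The hypersurfaces
$\{\psi_i=0\}$ may cross or touch.

\begin{thm}
Let $\rho$ be a network or a stratified medium, with all $q_j$ piecewise Lipschitz.
For every ball $B$ there is a constant $C$ for which the following hold.
\begin{enumerate}
\item For all $k\ge1$ and $0<\eps\le1$,
\[
\|1_BR\,1_B\|+\|1_B\,\partial_kR\,1_B\|+\|1_B\,\partial_\eps R\,1_B\|\le e^{Ck}.
\]
\item Suppose that $\rho$ is bounded below by a positive constant. If
$\rho\,\partial_t^2u=\Delta u$, with Cauchy data $(u_0,u_1)\in H^2\times H^1$
supported in $B$, then for $t\ge0$
\[
\|\nabla u(t)\|_{L^2(B)}+\|\partial_tu(t)\|_{L^2(B)}
\le\frac{C}{\log(2+t)}\big(\|u_0\|_{H^2}+\|u_1\|_{H^1}\big).
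\]
\end{enumerate}
\end{thm}

The exponential growth in (1) cannot be improved; see \S\ref{s:proof}. Junctions of
fibers correspond to half-lines $E_j$. For three particles in $\R^d$, with the center
of mass removed, the Hamiltonian is $H=-h^2\Delta+\sum_{j=1}^3V_j(x-\pi_jx)$ on
$\R^{2d}$, where the collision planes $E_j$ have dimension $d$ and meet only at $0$.
Let the $V_j$ be real, compactly supported and piecewise Lipschitz, and let
$\mathcal E>0$. Taking $k=\sqrt{\mathcal E}/h$ and $q_j=-V_j/\mathcal E$ gives
\[
\|1_B(H-\mathcal E-i\eps)^{-1}1_B\|\le e^{C/h},\qquad
0<h\le\sqrt{\mathcal E},\quad \eps>0.
\]

\subsection*{Outline of the paper}

In \S\ref{s:carl} we prove propagation of smallness for piecewise Lipschitz media. In
\S\ref{s:res} we reduce the resolvent bound to two properties of outgoing solutions.
These are verified for networks in \S\ref{s:net} and for stratified media in
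\S\ref{s:strat}. The Theorem is proved in \S\ref{s:proof}.

We write $\|\cdot\|_U$ for the norm of $L^2(U)$. In \S\S\ref{s:carl}--\ref{s:strat} we
take $k\ge1$ and $0<\eps\le1$. Unless stated otherwise, $C$ and $c$ are positive
constants independent of $k$ and $\eps$. In \S\S\ref{s:carl}--\ref{s:net} we allow any
$n\ge1$, since the results will also be applied to cross-sections.

\section{Carleman Estimates}\label{s:carl}

\begin{prop}\label{p:small}
Let $\rho$ be piecewise Lipschitz, let $\Omega$ be an open ball, let $U\subset\Omega$
be open and nonempty, and let $K\subset\Omega$ be compact. There is $C$ such that, for
all $\tau\ge k$ and $u\in H^2(\Omega)$,
\begin{equation}\label{e:small}
\|u\|_K\le e^{C\tau}\big(\|u\|_U+\|Pu\|_\Omega\big)+e^{-\tau}\|u\|_\Omega .
\end{equation}
For $k=1$ this holds for every bounded $\rho$, and $C$ depends on $\rho$ only through
a bound for $\|\rho\|_{L^\infty}$.
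\end{prop}

Fix $\Omega$ and $U$. We call a point of $\Omega$ \emph{controlled} if \eqref{e:small}
holds for some neighborhood $K$ of it. The controlled points form an open set
containing $U$. Replacing $\tau$ by a multiple of $\tau$, we see that \eqref{e:small}
holds for every compact set of controlled points.

\begin{lem}\label{l:step}
Let $x_0\in\Omega$, and let $\psi_1,\dots,\psi_p$ describe the interfaces near $x_0$.
Let $\phi$ be smooth near $x_0$, with $\phi(x_0)=0$, $\nabla\phi(x_0)\ne0$, and
$\nabla\phi(x_0)\cdot\nabla\psi_i(x_0)\ne0$ for every $i$. If all points near $x_0$
with $\phi>0$ are controlled, then so is $x_0$.
\end{lem}

\begin{proof}
We may assume $x_0=0$ and $|\nabla\phi(0)|=1$. We work in $|x|\le2\delta$ with
$\delta$ small. Put
\[
\Theta(s)=(s^2+k^{-2})^{1/2},\qquad \mu=\sum_i\Theta''(\psi_i).
\]
Then $|\Theta'|\le1$, $\Theta''=k(1+k^2s^2)^{-3/2}$, and
$k|\Theta'''|+|\Theta''''|\le Ck^2\Theta''$. Let $\rho_k$ be a mollification of $\rho$
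at scale $\delta/k$. Within distance $\delta/k$ of an interface we have $\mu\ge ck$,
and elsewhere the Lipschitz bound applies. Hence
\begin{equation}\label{e:moll}
|\nabla\rho_k|+k|\rho-\rho_k|\le C(1+\mu).
\end{equation}

With $\beta=\|\phi''(0)\|+3$, define
\[
\varphi_0=\phi+3\beta\phi^2-|x|^2,\qquad
\varphi=\varphi_0+\alpha\sum_i\Theta(\psi_i).
\]
At the origin $\varphi_0''\ge1-\beta$ and
$\varphi_0''(\nabla\varphi_0,\nabla\varphi_0)\ge5\beta+1$. Uniformly in $k$,
\[
\nabla\varphi=\nabla\varphi_0+O(\alpha),\qquad
\varphi''=\varphi_0''+\alpha\sum_i\Theta''(\psi_i)\,\nabla\psi_i\otimes\nabla\psi_i
+O(\alpha).
\]
Taking first $\delta$ and then $\alpha>0$ small, and using the transversality
assumption, we obtain
\[
\varphi''\ge-\beta,\quad
\varphi''(\nabla\varphi,\nabla\varphi)\ge5\beta+c\mu,\quad
|\nabla\varphi|^2\le\tfrac32,\quad
|\Delta^2\varphi|\le Ck^2(1+\mu),
\]
as well as $3\beta|\phi|\le1$ and $0\le\varphi-\varphi_0\le\delta^2/8$.

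Let $\tau\ge C_0k$ with $C_0$ large. We have
$e^{\tau\varphi}(-\Delta-k^2\rho_k)e^{-\tau\varphi}=S+T$, where
\[
S=-\Delta-\tau^2|\nabla\varphi|^2-k^2\rho_k,\qquad
T=\tau(2\nabla\varphi\cdot\nabla+\Delta\varphi).
\]
For $v\in H^2$ supported in $|x|<2\delta$, integration by parts gives
\[
2\re\langle Sv,Tv\rangle=\int 4\tau\varphi''(\nabla v,\nabla\bar v)
+\big(4\tau^3\varphi''(\nabla\varphi,\nabla\varphi)
+2\tau k^2\nabla\varphi\cdot\nabla\rho_k-\tau\Delta^2\varphi\big)|v|^2 .
\]
Therefore
\[
\|(S+T)v\|^2\ge\|Sv\|^2-4\beta\tau\|\nabla v\|^2+\tau^3\int(19\beta+c\mu)|v|^2 .
\]
From $\|\nabla v\|^2\le\|Sv\|\|v\|+2\tau^2\|v\|^2$ we get
$5\beta\tau\|\nabla v\|^2\le\|Sv\|^2+11\beta\tau^3\|v\|^2$, and so
\begin{equation}\label{e:carl}
\tau^3\int(1+\mu)|v|^2\le C\|(S+T)v\|^2 .
\end{equation}
By \eqref{e:moll} and the boundedness of $\rho$, we have
$|k^2(\rho-\rho_k)+i\eps|^2\le Ck^3(1+\mu)$. For $C_0$ large we may thus replace $S+T$
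by $e^{\tau\varphi}Pe^{-\tau\varphi}$ in \eqref{e:carl}.

Take $v=e^{\tau\varphi}\chi u$, where $\chi$ is a cutoff equal to $1$ for
$|x|\le\delta$. The compact set
$K_0=\{\delta\le|x|\le2\delta,\ \varphi_0\ge-\delta^2/2\}$ lies in $\{\phi>0\}$, so it
has a compact neighborhood $K_1$ of controlled points. On
$\supp\nabla\chi\setminus K_0$ we have $\varphi\le-3\delta^2/8$, while
$\varphi\ge-\delta^2/8$ on a neighborhood $K$ of $0$. Bounding $\nabla u$ by
Caccioppoli's inequality, we find
\[
\|u\|_K\le e^{C\tau}\big(\|u\|_{K_1}+\|Pu\|_\Omega\big)
+Cke^{-\delta^2\tau/4}\|u\|_\Omega .
\]
Now apply \eqref{e:small} to $K_1$ with $(C+1)\tau$ in place of $\tau$, and then
replace $\tau$ by a large multiple of $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:small}]
Suppose the set $F$ of uncontrolled points is nonempty. Then it has a boundary point
in $\Omega$. In a neighborhood of that point on which the $\psi_i$ are defined, choose
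$x_0\in\partial F$ at which as few $\psi_i$ as possible vanish. Shrink to a
neighborhood of $x_0$ and discard the $\psi_i$ with $\psi_i(x_0)\ne0$. By minimality,
all the remaining ones vanish on $\partial F$ near $x_0$.

If none remain, there is a small ball of controlled points near $x_0$ whose boundary
meets $F$. This contradicts Lemma \ref{l:step} with $p=0$. Otherwise, a generic linear
combination $\phi$ of the $\psi_i$ has $\nabla\phi(x_0)\cdot\nabla\psi_i(x_0)\ne0$ for
all $i$, and it vanishes on $\partial F$ near $x_0$. One of the two sides of
$\{\phi=0\}$ then consists of controlled points near $x_0$, and the Lemma again gives
a contradiction.

For $k=1$, \eqref{e:moll} holds with $\rho_k=0$ and $\mu=0$. The argument then applies
with $p=0$, simultaneously to all $\rho$ with a given bound.
\end{proof}

\section{Resolvent Estimates}\label{s:res}

In this section $\rho$ is any real bounded function for which the estimates
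\eqref{e:small} hold. Let $B\subset B'$ be balls, $e_0$ a unit vector and $L>0$.
Suppose that the $2$-neighborhood of the half-line $\{te_0:t\ge L\}$ is disjoint from
$B$, and that $\rho$ is constant there. For a function $u$ on $\R^n$ write
\[
u(s,y)=u\big((L+s)e_0+y\big),\qquad s\ge0,\quad y\perp e_0,\quad |y|<1 .
\]
We make two hypotheses.
\begin{enumerate}
\item[(H1)] For $\partial=\partial_k$ and $\partial=\partial_\eps$ we have
$\|1_B\,\partial R\,1_B\|\le e^{Ck}\big(1+\|1_{B'}R1_B\|\big)^2$.
\item[(H2)] If $f\in L^2(B)$ and $u=Rf$, then $s\mapsto u(s,y)$ extends continuously
to the quadrant $\re s\ge0$, $\im s\ge0$. The extension is holomorphic in the interior
and of exponential type, with constants which may depend on $k,\eps,f$. Moreover
\[
|u(it,y)|\le e^{Ck-ckt}\big(\|f\|+\|u\|_{B'}\big),\qquad t\ge0 .
\]
\end{enumerate}

\begin{prop}\label{p:crit}
Under these hypotheses $\|1_BR1_B\|\le e^{Ck}$.
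\end{prop}

\begin{proof}
Fix $k$ and put $N(\eps)=1+\|1_BR(k,\eps)1_B\|$, so that $N\le2/\eps$. For
$f\in L^2(B)$ and $u=Rf$, the imaginary part of $\langle Pu,u\rangle$ gives
\begin{equation}\label{e:flux}
\eps\|u\|^2\le\|f\|\,\|u\|_B .
\end{equation}

We first reduce to the case of a quasimode. By \eqref{e:flux}, $\|R1_B\|\le NY$, where
$Y=(2/N\eps)^{1/2}\ge1$. Hence \eqref{e:small}, with $U=B$, gives
$\|1_{B'}R1_B\|\le N(e^{C\tau}+e^{-\tau}Y)$. Take $\tau=k+\vartheta\log Y$ with
$\vartheta=1/(C+1)$. Then $\|1_{B'}R1_B\|\le e^{Ck}NY^{1-\vartheta}$, and (H1) yields
\[
|N'(\eps)|\le e^{Ck}N^{1+\vartheta}\eps^{\vartheta-1}\quad\text{for almost every }\eps.
\]
Integrating, we obtain
\begin{equation}\label{e:diff}
N(\eps)^{-\vartheta}\le N(\eps')^{-\vartheta}+e^{Ck}\eps^\vartheta,
\qquad 0<\eps'\le\eps\le1 .
\end{equation}

From now on $\eps=e^{-Ak}$, where $A$ is large and all other constants are independent
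of $A$. It is enough to show that $N(\eps')<1/\eps$ for all $\eps'\le\eps$. If this
fails, \eqref{e:diff} gives $N(\eps)\ge e^{-Ck}/\eps$. Using \eqref{e:flux}, we then
find $f\in L^2(B)$ such that $u=R(k,\eps)f$ satisfies
\begin{equation}\label{e:quasi}
\|u\|_B=1,\qquad \|f\|\le e^{Ck}\eps,\qquad \|u\|\le e^{Ck}.
\end{equation}

Next we show that $u$ is close to an incoming solution. Note that $P^*=P+2i\eps$, and
put
\[
w=2i\eps(P^*+i1_B)^{-1}u,\qquad v=u-w .
\]
Taking imaginary parts gives $\eps\|w\|^2+\|w\|_B^2\le2\eps\|u\|\|w\|$. Thus
$\|w\|\le2\|u\|$ and $\|w\|_B\le\sqrt\eps\|u\|$. Also
\[
P^*v=f+i1_Bw,\qquad Pw=2i\eps v-i1_Bw .
\]
The second equation gives $\|Pw\|\le e^{Ck}\sqrt\eps$. So for $M\ge4$ and $\tau\ge k$,
\eqref{e:small} implies
\begin{equation}\label{e:w}
\|w\|_{\{0<s<M,\ |y|<1\}}\le e^{Ck}\big(e^{C_M\tau}\sqrt\eps+e^{-\tau}\big).
\end{equation}
The first equation says that $\bar v=R(\bar f-i1_B\bar w)$, so (H2) applies to both $u$
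and $\bar v$. For $s\ge0$, interior estimates and \eqref{e:quasi} give
$|u(s,y)|+|v(s,y)|\le e^{Ck}$. Apply the Phragm\'en--Lindel\"of principle in the
quadrant to $e^{-icks}u$ and $e^{-icks}\bar v$. We find that $u$ extends to the first
quadrant and $v$ to the fourth, and that both extensions are bounded by
$e^{Ck-ck|\im s|}$.

We now follow the proof of Carlson's theorem. With this $c$, let $\beta=c/\pi$ and
$\Phi(s)=\exp(-\beta ks\log(s/M))$, so that
\[
\log|\Phi(s)|=\beta k\big(\re s\,\log(M/|s|)+\im s\,\arg s\big).
\]
On the boundary of the half-disc $\{\re s>0,\ |s|<M\}$ we have
$|\Phi|\le e^{ck|\im s|/2}$. Also $|\Phi|\le e^{\beta kM}$ on $[0,M]$, and
$|\Phi|\ge(M/2)^{\beta k}$ on $[1,2]$. Let $\Gamma_\pm$ be the upper and lower halves
of that boundary. Adding Cauchy's formulas for the two quarter-discs gives, for $s_0$
in the upper one,
\[
2\pi i\,(u\Phi)(s_0)=\int_{\Gamma_+}\frac{u\Phi}{s-s_0}\,ds
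+\int_{\Gamma_-}\frac{v\Phi}{s-s_0}\,ds+\int_0^M\frac{w\Phi}{s-s_0}\,ds .
\]
For $s_0$ near $[1,2]$ the first two terms are bounded by $e^{Ck}$, uniformly in $M$.
The Cauchy integral is bounded from $L^2(\R)$ to $L^2(\R+i\eta)$, uniformly in
$\eta>0$. Let $s_0$ run over $[1,2]+i\eta$, let $\eta\to0$, integrate in $y$, and use
\eqref{e:w}. With $U=\{1<s<2,\ |y|<1\}$ the result is
\begin{equation}\label{e:upper}
\|u\|_U+\|f\|\le e^{Ck}\Big((M/2)^{-\beta k}
+e^{\beta kM}\big(e^{-\tau}+e^{C_M\tau-Ak/2}\big)\Big).
\end{equation}
On the other hand, \eqref{e:small} with $K=\overline B$, together with
\eqref{e:quasi}, gives $\|u\|_U+\|f\|\ge e^{-Ck}$. Here and in \eqref{e:upper}, $C$ is
independent of $M$, $\tau$ and $A$. Choosing first $M$, then $\tau/k$, and then $A$
large, all independently of $k$, we reach a contradiction.
\end{proof}

\section{Complex Scaling}\label{s:net}

In this section $\rho$ is a network \eqref{e:net}, and no regularity is assumed. Fix
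$r\ge1$ such that $B=B(0,r)$ contains $\supp q_0$ and
$D_j=\{y\in E_j^\perp:|y|<r\}$ contains $\supp q_j$.

\begin{prop}\label{p:net}
Suppose that, for $j=1,\dots,J$ and all $\eta\in(0,1]$,
\begin{equation}\label{e:cross}
\big\|1_{D_j}\big(-\Delta_y-k^2(1+q_j)-i\eta\big)^{-1}1_{D_j}\big\|\le e^{Ck}.
\end{equation}
Then \textup{(H1)} and \textup{(H2)} hold for suitable $B'$, $e_0$ and $L$.
\end{prop}

Put $\lambda=(k^2+i\eps)^{1/2}$. Then $\re\lambda\ge k$, $|\lambda|\le2k$, and
$0<\arg\lambda\le\pi/8$. For $\im\kappa>0$, the kernel of $(-\Delta-\kappa^2)^{-1}$ on
$\R^m$ at distance $s$ is
\[
g_m(\kappa,s)=\tfrac i4(\kappa/2\pi s)^{m/2-1}H^{(1)}_{m/2-1}(\kappa s).
\]
The asymptotics of the Hankel functions at $0$ and at infinity give, for $\ell=0,1$ and
$-\pi/2\le\arg(\kappa s)\le\pi$,
\begin{equation}\label{e:hankel}
|\partial_\kappa^\ell g_m(\kappa,s)|\le
C|\kappa|^{-1-\ell}|s|^{1-m}(1+|\kappa s|)^{m-1+\ell}e^{-\im(\kappa s)} .
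\end{equation}

\subsection{Complex distances}

Choose a unit vector $e_0\notin E_1\cup\dots\cup E_J$, and let $E_0$ be the half-line
through it. Choose $\sigma\in(0,1/2]$ such that $e\cdot e'\le1-2\sigma$ for unit
vectors in different sets $E_0,\dots,E_J$. Let $L\ge4r/\sigma$ be a large number,
which will be fixed in Lemma \ref{l:net}. Until then, constants are independent of $L$
unless we say otherwise. Put
\[
X_j=\{x\in E_j+D_j:|\pi_jx|>L\},\qquad
X_0=B\cup\bigcup_{j=1}^J\{x\in E_j+D_j:|\pi_jx|\le L\},
\]
and $X=X_0\cup\dots\cup X_J$. Then $V=k^2(\rho-1)$ vanishes outside $X$.

For $x\in X_j$ with $j\ge1$, write $x=p+te$, where $e=\pi_jx/|\pi_jx|$ and
$t=|\pi_jx|-L$. For $x\in X_0$ put $p=x$ and $t=0$. Given a second point $x'=p'+t'e'$,
put
\[
a=p-p',\qquad b=te-t'e' .
\]
Then $|a|\le3L$. If $t>0$, then $p\cdot e=L$ and $p'\cdot e\le L$. If moreover $p'$
belongs to $B$ or to another guide, then $p'\cdot e\le(1-2\sigma)L+r\le(1-\sigma)L$.
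In particular the $X_j$ are disjoint, and
\begin{equation}\label{e:mono}
a\cdot b=t(L-p'\cdot e)+t'(L-p\cdot e')\ge0 .
\end{equation}
We call the pair $(x,x')$ \emph{separated} if $|b|\ge\sigma(t+t')$. This is so unless
both points lie in the same $X_j$ with $j\ge1$.

For $\re\omega>0$ define $x_\omega=p+\omega te$. Let $dx_\omega=dx$ on $X_0$, and
\[
dx_\omega=\omega\Big(\frac{L+\omega t}{L+t}\Big)^{\dim\hat E_j-1}dx
\quad\text{on }X_j .
\]
For $\omega>0$ this is the change of variables $x\mapsto x_\omega$ of $X$. The
\emph{complex distance} from $x_\omega$ to $x'_\omega$ is
\[
d=\big(|a|^2+2\omega\,a\cdot b+\omega^2|b|^2\big)^{1/2}.
\]

Let $\omega=e^{i\theta}$; other values of $|\omega|$ only rescale $t$ and $t'$. By
\eqref{e:mono}, $\arg d$ lies between $0$ and $\theta$, and
$\re(e^{-i\theta}d^2)\ge(|a|^2+|b|^2)\cos\theta$. Hence
\begin{equation}\label{e:dmod}
\tfrac12\cos\theta\,|x-x'|^2\le|d|^2\le|x-x'|^2 .
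\end{equation}
Every complex vector $Z$ satisfies $\re\sqrt{Z\cdot Z}\le|\re Z|$. Since
$\re d\,\im d=\sin\theta\,(a\cdot b+|b|^2\cos\theta)$, it follows that
\begin{equation}\label{e:dim}
\im d\ge\sin\theta\;\frac{a\cdot b+|b|^2\cos\theta}{3L+|b|\cos\theta},
\qquad0<\theta<\pi/2 .
\end{equation}

The estimate \eqref{e:dmod} degenerates at $\theta=\pi/2$, which is the angle required
in (H2). However, the half-line $E_0$ can be turned a little further than the guides.

\begin{lem}\label{l:ray}
There is a small $\delta>0$, depending only on $\sigma$, with the following
properties. Let $x'\in X$, $y\perp e_0$ and $|y|<1$. The distance $d$ from
$(L+s)e_0+y$ to $x'_\omega$ continues holomorphically from $s,\omega>0$ to
\[
-\pi/8<\arg\omega<\pi/2,\qquad|\arg s-\arg\omega|<2\delta .
\]
There $-\pi/4\le\arg d\le3\pi/4$, $|d|\ge c(L+|s|+|\omega|t')$ and $|d-d_0|\le|s|$,
where $d_0$ is the value of $d$ with $\arg s$ replaced by $\arg\omega$. For
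\[
\omega=\omega_0:=e^{i(\pi/2-\delta)}
\]
and $s=it$, we have $\im(\lambda d)\ge ck(t+t')$.
\end{lem}

\begin{proof}
We may assume $\omega=e^{i\theta}$. Put $p=Le_0+y$, $e=e_0$ and $t=|s|$, so that the
formulas above apply to $d_0$. Now $|a|\ge\sigma L$, $|b|\ge\sigma(t+t')$, and
$a\cdot b\ge\sigma L(t+t')\ge\sigma|a||b|/3$. The real and imaginary parts of
$e^{-i\theta}d_0^2$ give
\[
|d_0|^4\ge(|a|^2-|b|^2)^2+4(a\cdot b)^2\ge c(L+t+t')^4 ,
\]
and \eqref{e:dim} gives $\im d_0\ge c(t+t')\sin\theta$ for $\theta>0$. These constants
depend only on $\sigma$. Since $|d^2-d_0^2|\le C\delta t(L+t+t')$, for small $\delta$
the square root continues and $|d-d_0|\le C\delta t$. All the claims follow, the last
one from $\im(\lambda d)\ge k\im d_0-2Ck\delta t$.
\end{proof}

Define an operator on $L^2(X)$ by
\[
G_\omega h(x)=\int_Xg_n(\lambda,d)\,h(x')\,dx'_\omega .
\]
We let $\omega$ range over the sector
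\[
\Sigma=\{-\theta_*<\arg\omega<\pi/2\},\qquad
\theta_*=\tfrac12\arg(C_*k^2+i\eps),\qquad C_*=1+\max_j\|q_j\|_{L^\infty}.
\]
Let $\kappa=(\zeta+i\eps)^{1/2}$ with $\zeta\le C_*k^2$; this includes
$\kappa=\lambda$. When $\omega$ stays in a compact subset of $\Sigma$,
$\arg(\kappa d)$ stays in a compact subset of $(0,\pi)$. Hence
\begin{equation}\label{e:qual}
|g_m(\kappa,d)|\le C'|x-x'|^{1-m}e^{-|x-x'|/C'},
\end{equation}
where $C'$ may depend on $k$, $\eps$, $L$ and the compact set, but not on $\zeta$. By
Schur's test, $G_\omega$ is a holomorphic family of bounded operators on $\Sigma$.

At $\omega_0$ we have uniform bounds. By \eqref{e:dim},
\begin{equation}\label{e:far}
\im d\ge c|x-x'|\quad\text{when }|x-x'|\ge6L .
\end{equation}
Since $\im(\lambda d)\ge k\im d\ge0$, \eqref{e:hankel} and Schur's test give
\begin{equation}\label{e:schur}
\|G_{\omega_0}\|+\|\partial_kG_{\omega_0}\|+\|\partial_\eps G_{\omega_0}\|
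\le Ck^nL^{n+1}.
\end{equation}

\subsection{A straight guide}

Let $T_j=\hat E_j+D_j$ and $V_j=k^2q_j(y)$. We define $x_\omega$ on $T_j$ by the same
formulas, with $\hat E_j$ in place of $E_j$. Let $G^j_\omega$ be the corresponding
operator on $L^2(T_j)$. The estimates \eqref{e:mono}--\eqref{e:schur} hold on $T_j$
too. A pair with one point in $X_j$ and the other in $T_j\setminus X_j$ is separated.

\begin{lem}\label{l:guide}
The operator $I-G^j_\omega V_j$ is invertible for every $\omega\in\Sigma$. If
\eqref{e:cross} holds, then $\|(I-G^j_{\omega_0}V_j)^{-1}\|\le L^ne^{Ck}$.
\end{lem}

\begin{proof}
Let $m=\dim\hat E_j$ and $D=D_j$. Let $\mathsf E$ be the spectral measure of
$H=\Delta_y+k^2(1+q_j)$, which is supported in $(-\infty,C_*k^2]$. Put
\begin{equation}\label{e:K}
K(s)=\int g_m\big((\zeta+i\eps)^{1/2},s\big)\,1_D\,d\mathsf E(\zeta)\,1_D .
\end{equation}
Let $K_\omega$ be the operator on $L^2(\hat E_j;L^2(D))$ whose kernel with respect to
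$dx'_\omega$ is $K(d)$, where $d$ is the complex distance between two points of
$\hat E_j$. By \eqref{e:qual}, $K_\omega$ is bounded and holomorphic on $\Sigma$. The
operator $K_1$ is the resolvent of the straight guide, compressed to $T_j$. So the
resolvent identity and a change of variables give
\[
(I+K_\omega V_j)(I-G^j_\omega V_j)=(I-G^j_\omega V_j)(I+K_\omega V_j)=I
\]
for $\omega>0$, and hence for all $\omega\in\Sigma$.

To estimate $K_{\omega_0}$ we move the integration in \eqref{e:K} away from $\zeta=0$.
For $\im\zeta<0$ put $Q(\zeta)=1_D(\zeta-H)^{-1}1_D$, and let $Q_0$ be the same
operator with $q_j=0$. Then
\[
Q=(I-Q_0V_j)^{-1}Q_0,\qquad (I-Q_0V_j)^{-1}=I+QV_j .
\]
By \eqref{e:hankel}, $Q_0$ extends holomorphically to $|\zeta|<1/2$ with norm at most
$Ck^n$. By \eqref{e:cross}, $\|Q(-i\eta)\|\le e^{Ck}$ for all $\eta\in(0,1]$. A Neumann
series now shows that $Q$ extends holomorphically to $|\zeta|<2\nu^2$, with norm at
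most $e^{Ck}$, for some $\nu=e^{-Ck}$.

On $[-\nu^2,\nu^2]$ the measure $1_D\,d\mathsf E\,1_D$ therefore has the holomorphic
density $(Q(\zeta)-Q(\bar\zeta)^*)/2\pi i$. In \eqref{e:K} we replace this interval by
the upper semicircle. After that, $\kappa=(\zeta+i\eps)^{1/2}$ always lies in the
first quadrant and satisfies $|\kappa|\ge\nu$. For $0\le\arg s\le\pi/2-\delta$ we have
$\im(\kappa s)\ge c|\kappa|\im s$, and when $\zeta<0$ we even have
$\im(\kappa s)\ge c|\kappa s|$. Thus \eqref{e:hankel} gives
\[
\|K(s)\|\le e^{Ck}(1+|s|^{1-m})e^{-c\nu\im s}.
\]
By \eqref{e:dmod}, \eqref{e:far} and Schur's test,
$\|K_{\omega_0}\|\le e^{Ck}(L^m+\nu^{-m})$.
\end{proof}

\subsection{The network}

\begin{lem}\label{l:net}
The operator $I-G_\omega V$ is invertible on $L^2(X)$ for every $\omega\in\Sigma$.
Given $f\in L^2(B)$, put
\[
u=Rf,\qquad u_\omega=(I-G_\omega V)^{-1}G_\omega f .
\]
Then $u_\omega(x)=u(x_\omega)$ for $\omega>0$, and $u_\omega=u$ on $X_0$ for all
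$\omega$. If \eqref{e:cross} holds and $L$ is fixed large enough, then, with
$B'=B(0,2L)$,
\begin{equation}\label{e:main}
\|u_{\omega_0}\|_X\le e^{Ck}\big(\|f\|+\|u\|_{B'}\big).
\end{equation}
\end{lem}

\begin{proof}
For separated pairs we have $|x-x'|\ge|b|\ge\sigma(t+t')$. So by \eqref{e:qual}, any
part of the kernel of $G_\omega$ or $G^j_\omega$ supported on separated pairs defines
a norm limit of Hilbert--Schmidt operators. Hence, modulo compact operators,
$I-G_\omega V$ is the direct sum of the identity on $L^2(X_0)$ and the operators
$1_{X_j}(I-G^j_\omega V_j)1_{X_j}$. The latter are Fredholm, because
$I-G^j_\omega V_j$ is invertible and commutes with $1_{X_j}$ modulo compact operators.

Thus $I-G_\omega V$ is a holomorphic Fredholm family. At $\omega=1$ it has the inverse
$I+1_XRV$. By the analytic Fredholm theorem \cite[Theorem C.8]{dz}, it is invertible
outside a discrete subset of $\Sigma$. For $\varrho>0$, the change of variables
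$x\mapsto x_\varrho$ conjugates $G_\omega V$ to $G_{\varrho\omega}V$. The discrete set
is therefore invariant under dilations, and so it is empty. The same change of
variables gives $u_\omega(x)=u(x_\omega)$ for $\omega>0$. The claim about $X_0$ follows
by analyticity.

Next we estimate $u_{\omega_0}$ near the start of $X_j$. Let $e\in E_j$ be a unit
vector. In the ball $B(Le,\sigma L)$ we have $Pu=0$, and $P$ commutes with the
derivatives $\partial^\alpha$ along $\hat E_j$. Caccioppoli's inequality, applied on
$|\alpha|$ nested balls, gives
\[
\|\partial^\alpha u\|_{B(Le,\sigma L/2)}
\le\big(Ck+C|\alpha|/L\big)^{|\alpha|}\|u\|_{B'}
\le(C/L)^{|\alpha|}\,|\alpha|!\;e^{kL}\|u\|_{B'} .
\]
Apply Sobolev's embedding along $\hat E_j$ and Taylor's formula. We find $\gamma>0$,
independent of $L$, such that the $L^2(D_j)$-valued function
$s\mapsto u((L+s)e+\cdot\,)$ extends holomorphically to $|s|<2\gamma L$, with norm at
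most $Ce^{kL}\|u\|_{B'}$. By analyticity in $\omega$, its value at $s=\omega_0t$ is
$u_{\omega_0}((L+t)e+\cdot\,)$ for $t\le\gamma L$. Hence
\begin{equation}\label{e:near}
\|1_{\{t\le\gamma L\}}u_{\omega_0}\|_X\le CL^ne^{kL}\|u\|_{B'} .
\end{equation}

Now drop the subscript $\omega_0$ from the operators, and let
$h_j=1_{X_j}u_{\omega_0}\in L^2(T_j)$. The equation $u_{\omega_0}=G(f+Vu_{\omega_0})$,
restricted to $X_j$, gives
\[
(I-G^jV_j)h_j=-1_{T_j\setminus X_j}G^jV_jh_j
+1_{X_j}G\big(f+1_{X\setminus X_j}Vu_{\omega_0}\big).
\]
Only separated pairs occur on the right. For a separated pair with $t'\ge\gamma L$,
\eqref{e:dim} gives $\im d\ge cL$. On this part of the kernels the bound
\eqref{e:schur} therefore improves by a factor $e^{-ckL}$. Using Lemma \ref{l:guide}
and summing over $j$, we obtain
\[
\|u_{\omega_0}\|_X\le L^{2n+1}e^{Ck}\Big(e^{-ckL}\|u_{\omega_0}\|_X
+\|1_{\{t\le\gamma L\}}u_{\omega_0}\|_X+\|f\|\Big).
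\]
Fix $L$ so large that $L^{2n+1}e^{Ck-ckL}\le1/2$ for all $k\ge1$. Then \eqref{e:near}
gives \eqref{e:main}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:net}]
The half-line $\{te_0:t\ge L\}$ is at distance at least $\sigma L\ge4$ from $X$, so we
are in the setting of \S\ref{s:res}.

To prove (H1), note that $G=G_{\omega_0}$ is symmetric for the bilinear form
$(h,h')=\int_Xhh'\,dx_{\omega_0}$. Let $f,f'\in L^2(B)$, and put $h=f+Vu_{\omega_0}$
and $h'=f'+Vu'_{\omega_0}$. Then $u_{\omega_0}=Gh$ and $u'_{\omega_0}=Gh'$.
Differentiating in $k$ or $\eps$ gives
\[
\partial u_{\omega_0}=(\partial G)h+G(\partial V)u_{\omega_0}+GV\partial u_{\omega_0}.
\]
Pair this with $h'$, and cancel $(Vu'_{\omega_0},\partial u_{\omega_0})$ from both
sides. We get
\begin{equation}\label{e:deriv}
\int_Bf'\,(\partial R)f=\big(h',(\partial G)h\big)
+\big(u'_{\omega_0},(\partial V)u_{\omega_0}\big).
\end{equation}
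Now (H1) follows from \eqref{e:schur} and \eqref{e:main}.

To prove (H2), take $d$ as in Lemma \ref{l:ray} and put
\[
F(s,\omega)=\int_Xg_n(\lambda,d)\,(f+Vu_\omega)(x')\,dx'_\omega,
\qquad\omega\in\Sigma,\quad|\arg s-\arg\omega|<2\delta .
\]
As in \eqref{e:qual}, the kernel is bounded by $C'e^{C'|s|-t'/C'}$, locally uniformly
in $\omega$. So $F$ is holomorphic in $(s,\omega)$, continuous up to $s=0$, and of
exponential type in $s$. A change of variables shows that
$F(s,\varrho\omega)=F(s,\omega)$ for $\varrho>0$. Hence $F$ does not depend on
$\omega$. For $s\ge0$ we have $F(s,1)=u(s,y)$, and finitely many values of $\omega$
suffice to cover the closed quadrant. This gives the required extension. For $s=it$ we
use $\omega=\omega_0$. The last claim of Lemma \ref{l:ray} and the Cauchy--Schwarz
inequality give
\[
|u(it,y)|\le Ck^ne^{-ckt}\|f+Vu_{\omega_0}\|_X ,
\]
and \eqref{e:main} completes the proof.
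\end{proof}

\section{Stratified Media}\label{s:strat}

In this section $\rho$ is given by \eqref{e:strat}, again with no regularity assumed.
Fix $r$ such that $B=B(0,r)$ contains $\supp q_0$ and $q_1=\rho_\pm$ for
$\pm x_n\ge r$.

\begin{prop}\label{p:strat}
Hypotheses \textup{(H1)} and \textup{(H2)} hold with $B'=B$, $e_0=(0,\dots,0,1)$ and
$L$ large.
\end{prop}

\begin{proof}
Let $R_0$ be the resolvent for $q_0=0$. Then $Rf=R_0h$, where
$h=f+k^2q_0Rf\in L^2(B)$. For $\xi$ in the sector $S=\{-\pi/4\le\arg\xi\le0\}$,
consider the equation
\begin{equation}\label{e:ode}
-\phi''+(\xi^2-k^2q_1-i\eps)\phi=0 .
\end{equation}
The numbers $\eta_\pm=(k^2\rho_\pm+i\eps-\xi^2)^{1/2}$ lie in the open first quadrant.
Let $\phi_\pm(z)$ be the solution equal to $e^{i\eta_\pm(\pm z-r)}$ for $\pm z\ge r$,
and let $W=\phi_+\phi_-'-\phi_+'\phi_-$. The function $\im(\phi_+'\bar\phi_+)$ is
decreasing, and it equals $\re\eta_+$ at $z=r$. Evaluating at $z=-r$, we get
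\[
|W||\phi_+|\ge\im(-W\bar\phi_+)\ge\re\eta_-\,|\phi_+|^2+\re\eta_+ .
\]
Thus $|W|\ge2(\re\eta_+\re\eta_-)^{1/2}$. In particular
$|W|\ge c\eps/(k+|\xi|)$ on $S$, and
\begin{equation}\label{e:W}
\re\eta_\pm\ge c(k+|\xi|),\quad|W|\ge c\qquad\text{when }\arg\xi=-\pi/4 .
\end{equation}
By Gr\"onwall's inequality, $|\phi_\pm|+|\phi_\pm'|\le e^{C(k+|\xi|)}$ on $[-r,r]$. On
the ray $\arg\xi=-\pi/4$ the same bound holds for their derivatives in $k$ and $\eps$.

The Green's function of \eqref{e:ode} is
$\mathcal G(\xi;z,z')=\phi_+(\max(z,z'))\,\phi_-(\min(z,z'))/W$. Write $x=(y,z)$, and
let $\hat h$ be the Fourier transform in $y$. Then
\begin{equation}\label{e:fourier}
R_0h(y,z)=\frac1{(2\pi)^{n-1}}\int_{\mathbb S^{n-2}}\int_0^\infty\!\!\int_{-r}^r
e^{i\xi\vartheta\cdot y}\,\mathcal G(\xi;z,z')\,\hat h(\xi\vartheta,z')\,
dz'\,\xi^{n-2}d\xi\,d\vartheta .
\end{equation}
The function $\hat h(\xi\vartheta,\cdot)$ is entire in $\xi$, with $L^2$ norm at most
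$Ce^{r|\xi|}\|h\|$.

For $\xi\in S$ with $|\xi|\ge C_0k$ and $C_0$ large, a Neumann series shows that
$\mathcal G$ has norm at most $1$ on $L^2(\R)$. Its derivatives in $k$ and $\eps$ then
have norm at most $Ck$. In \eqref{e:fourier}, replace $[0,C_0k]$ by a segment of the
ray $\arg\xi=-\pi/4$ followed by an arc of $|\xi|=C_0k$. Use \eqref{e:W} on the
segment, the bounds just given on the arc, and these bounds with Plancherel's theorem
on $[C_0k,\infty)$. This gives $\|1_B\,\partial R_0\,1_B\|\le e^{Ck}$. Now (H1) follows
from the computation \eqref{e:deriv}, with $X=B$, $G=1_BR_01_B$ and $V=k^2q_0$.

For $z=L+s$ and $|y|<1$, the inner integral in \eqref{e:fourier} is bounded by
\[
|W|^{-1}e^{C(k+|\xi|)}\,\big|e^{i\eta_+(L-r+s)}\big|\,\|h\| ,
\]
with $C$ independent of $L$. Both $\eta_+$ and $i\xi$ lie in the closed first
quadrant, so $|\eta_+-i\xi|^2\le|\eta_+^2+\xi^2|\le Ck^2$. Hence
$\im\eta_+\ge|\xi|/2-Ck$ on $S$. For $L$ large and $s\ge0$ we may therefore rotate the
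whole contour to $\arg\xi=-\pi/4$. The resulting integral converges for $s$ in the
closed first quadrant, and by \eqref{e:W} it is bounded there by
$e^{Ck-ck\im s}\|h\|$. This proves (H2).
\end{proof}

\section{Proof of Theorem and Discussion}\label{s:proof}

\begin{proof}[Proof of (1)]
We may enlarge $B$ to a ball $B(0,r)$ as in \S\ref{s:net} or \S\ref{s:strat}. Note
that $\rho$ is piecewise Lipschitz. For a network with $J=0$, hypothesis
\eqref{e:cross} is empty. So Propositions \ref{p:small}, \ref{p:crit} and \ref{p:net}
give $\|1_BR1_B\|\le e^{Ck}$ in this case, in every dimension. Applied to the
cross-sections $1+q_j$, this proves \eqref{e:cross}. The same three Propositions now
give the bound for every network. For stratified media we use Proposition
\ref{p:strat} in place of Proposition \ref{p:net}. Since the bound holds for every
ball, it holds for $B'$, and (H1) gives the estimates for the derivatives.
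\end{proof}

\begin{proof}[Proof of (2)]
We may assume that $B$ is centered at $0$. We first obtain low frequency bounds by
scaling. At $k=1$, by the last claim of Proposition \ref{p:small}, all constants in
the proof of (1) depend only on the $E_j$, on $r$ and $\rho_\pm$, and on bounds for
$\|q_j\|_{L^\infty}$. They are therefore uniform for the media
$\tilde\rho(x)=\rho(x/k)$ with $0<k\le1$. A dilation takes $R(kk',k^2\eps')$ to
$k^{-2}\tilde R(k',\eps')$, and takes $B$ to $kB\subset B$. Combining this with (1),
we see that
\[
\mathcal R(k)=\lim_{\eps\to0}1_BR(k,\eps)1_B
\]
exists locally uniformly for $k>0$, that it is locally Lipschitz, and that
\begin{equation}\label{e:allk}
\|\mathcal R(k)\|+k\|\mathcal R'(k)\|\le Ck^{-2}e^{Ck}.
\end{equation}

Let $\mathcal A=-\rho^{-1}\Delta$, which is self-adjoint and nonnegative on
$L^2(\rho\,dx)$. For $f\in L^2(B)$, the Herglotz functions
$z\mapsto\langle(-\Delta-z\rho-i\eps)^{-1}\rho f,\rho f\rangle$ are holomorphic across
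the real axis. As $\eps\to0$ they converge, for $\im z>0$, to
$\langle(\mathcal A-z)^{-1}f,f\rangle_{L^2(\rho\,dx)}$. Their measures therefore
converge vaguely. It follows that the spectral measure of $\sqrt{\mathcal A}$,
compressed to $B$, has density $\mathsf e(k)=\frac{2k}\pi(\im\mathcal R(k))\rho$ on
$(0,\infty)$.

By conservation of energy it is enough to consider large $t$. Put $k_0=t^{-1/4}$ and
$k_1=c\log t$, with $c$ small. Split $u$ into three parts according to the spectral
intervals $[0,k_0]$, $(k_0,k_1)$ and $[k_1,\infty)$ of $\sqrt{\mathcal A}$.

The high frequency part has energy norm at most
$Ck_1^{-1}(\|u_0\|_{H^2}+\|u_1\|_{H^1})$.

If $v$ has spectrum in $[0,k_0]$, then
$\|v\|_B^2\le C\|v\|\|\nabla v\|\le Ck_0\|v\|^2$. By duality, the low frequency part
has energy norm at most $Ck_0^{1/2}(\|u_0\|+\|u_1\|)$.

For the middle part $u_{\rm mid}$, integration by parts and \eqref{e:allk} give
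\[
\Big\|\int_{k_0}^{k_1}e^{\pm itk}k^\ell\,\mathsf e(k)\,dk\Big\|
\le\frac Ct\big(k_0^{-2}+e^{Ck_1}\big)\le Ct^{-1/2},\qquad\ell=-1,0,1,2 .
\]
So $u_{\rm mid}$, $\partial_tu_{\rm mid}$ and $\Delta u_{\rm mid}$ are bounded in
$L^2(B)$ by $Ct^{-1/2}(\|u_0\|+\|u_1\|)$. Applying this on a larger ball, and using an
interior elliptic estimate, we get the same bound for $\nabla u_{\rm mid}$.
\end{proof}

The exponential growth in (1) occurs for every configuration of guides. Indeed, we can
choose $q_0$ so that $\rho$ agrees, on some ball, with a smooth radial medium having
stably trapped rays. Separation of variables (compare \cite{ra}) gives
$k_\ell\to\infty$ and nonzero functions $v_\ell$, supported in that ball, with
$\|(\Delta+k_\ell^2\rho)v_\ell\|\le e^{-ck_\ell}\|v_\ell\|$. Then
$\|\mathcal R(k_\ell)\|\ge e^{ck_\ell}$ whenever $B$ contains that ball.

We close with the limits of the method. It uses that the guides are exactly straight,
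and disjoint, outside a compact set. It therefore does not cover pair potentials with
tails, or four or more particles. It also requires waves to propagate in the region
between the guides, which is why the three-body energy must be positive.

\begin{thebibliography}{AAAAA}

\bibitem[AgCo]{ac} J. Aguilar and J. M. Combes, \textit{A class of analytic
perturbations for one-body Schr\"odinger Hamiltonians}, Comm. Math. Phys., 22 (1971),
pp. 269--279.

\bibitem[ABFH]{abfh} S. Al Humaikani, A.-S. Bonnet-Ben Dhia, S. Fliss, and C. Hazard,
\textit{A Rellich-type theorem for the Helmholtz equation in a junction of stratified
media}, arXiv:2504.17345.

\bibitem[Ba]{ba} E. Balslev, \textit{Absence of positive eigenvalues of Schr\"odinger
operators}, Arch. Rational Mech. Anal., 59 (1975), pp. 343--357.

\bibitem[Be]{be} M. Bellassoued, \textit{Carleman estimates and distribution of
resonances for the transparent obstacle and application to the stabilization},
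Asymptot. Anal., 35 (2003), pp. 257--279.

\bibitem[BGH]{bgh} A.-S. Bonnet-Ben Dhia, B. Goursaud, and C. Hazard,
\textit{Mathematical analysis of the junction of two acoustic open waveguides}, SIAM J.
Appl. Math., 71 (2011), pp. 2048--2071.

\bibitem[Bu1]{bu1} N. Burq, \textit{D\'ecroissance de l'\'energie locale de
l'\'equation des ondes pour le probl\`eme ext\'erieur et absence de r\'esonance au
voisinage du r\'eel}, Acta Math., 180 (1998), pp. 1--29.

\bibitem[Bu2]{bu2} N. Burq, \textit{Lower bounds for shape resonances widths of long
range Schr\"odinger operators}, Amer. J. Math., 124 (2002), pp. 677--735.

\bibitem[CaVo]{cv} F. Cardoso and G. Vodev, \textit{Uniform estimates of the resolvent
of the Laplace--Beltrami operator on infinite volume Riemannian manifolds II}, Ann.
Henri Poincar\'e, 3 (2002), pp. 673--691.

\bibitem[Da]{da} K. Datchev, \textit{Quantitative limiting absorption principle in the
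semiclassical limit}, Geom. Funct. Anal., 24 (2014), pp. 740--747.

\bibitem[DadH]{ddh} K. Datchev and M. V. de Hoop, \textit{Iterative reconstruction of
the wavespeed for the wave equation with bounded frequency boundary data},
arXiv:1506.09014.

\bibitem[DyZw]{dz} S. Dyatlov and M. Zworski, \textit{Mathematical theory of
scattering resonances}, Graduate Studies in Mathematics 200, Amer. Math. Soc., 2019.

\bibitem[EpMa]{em} C. L. Epstein and R. Mazzeo, \textit{Solving the scattering problem
for open wave-guide networks, III: Radiation conditions and uniqueness},
arXiv:2401.04674.

\bibitem[EMQV]{emqv} C. L. Epstein, R. Mazzeo, S. Quinn, and A. Vasy,
\textit{Radiation conditions and uniqueness theorems for open wave-guide networks},
arXiv:2610.20891.

\bibitem[Fa]{fa} L. D. Faddeev, \textit{Mathematical aspects of the three-body problem
in the quantum scattering theory}, Israel Program for Scientific Translations,
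Jerusalem, 1965.

\bibitem[FrHe]{fh} R. Froese and I. Herbst, \textit{Exponential bounds and absence of
positive eigenvalues for $N$-body Schr\"odinger operators}, Comm. Math. Phys., 87
(1982), pp. 429--447.

\bibitem[G\'e]{ge} C. G\'erard, \textit{Semiclassical resolvent estimates for two and
three-body Schr\"odinger operators}, Comm. Partial Differential Equations, 15 (1990),
pp. 1161--1178.

\bibitem[LeRo]{lr} G. Lebeau and L. Robbiano, \textit{Contr\^ole exact de l'\'equation
de la chaleur}, Comm. Partial Differential Equations, 20 (1995), pp. 335--356.

\bibitem[Mo]{mo} E. Mourre, \textit{Absence of singular continuous spectrum for
certain self-adjoint operators}, Comm. Math. Phys., 78 (1981), pp. 391--408.

\bibitem[PSS]{pss} P. Perry, I. M. Sigal, and B. Simon, \textit{Spectral analysis of
$N$-body Schr\"odinger operators}, Ann. of Math. (2), 114 (1981), pp. 519--567.

\bibitem[PeVe]{pv} B. Perthame and L. Vega, \textit{Morrey--Campanato estimates for
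Helmholtz equations}, J. Funct. Anal., 164 (1999), pp. 340--355.

\bibitem[Ra]{ra} J. Ralston, \textit{Trapped rays in spherically symmetric media and
poles of the scattering matrix}, Comm. Pure Appl. Math., 24 (1971), pp. 571--582.

\bibitem[RoTa]{rt} I. Rodnianski and T. Tao, \textit{Effective limiting absorption
principles, and applications}, Comm. Math. Phys., 333 (2015), pp. 1--95.

\bibitem[Sh]{sh} J. Shapiro, \textit{Local energy decay for Lipschitz wavespeeds},
Comm. Partial Differential Equations, 43 (2018), pp. 839--858.

\bibitem[Si1]{si1} B. Simon, \textit{Absence of positive eigenvalues in a class of
multiparticle quantum systems}, Math. Ann., 207 (1974), pp. 133--138.

\bibitem[Si2]{si2} B. Simon, \textit{The definition of molecular resonance curves by
the method of exterior complex scaling}, Phys. Lett. A, 71 (1979), pp. 211--214.

\bibitem[Wa]{wa} X. P. Wang, \textit{Semiclassical resolvent estimates for $N$-body
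Schr\"odinger operators}, J. Funct. Anal., 97 (1991), pp. 466--483.

\bibitem[We]{we} R. Weder, \textit{Spectral and scattering theory for wave propagation
in perturbed stratified media}, Springer, 1991.

\bibitem[Wi]{wi} C. H. Wilcox, \textit{Sound propagation in stratified fluids},
Springer, 1984.

\end{thebibliography}
\end{document}
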